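\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Growing Parameters and Arbitrary Distributions]{Spectral Transitions for
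Random Jacobi Matrices With Growing Parameters and Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure spectral type of Jacobi matrices whose off-diagonal
terms grow like a power and which carry a random perturbation of relative size
$n^{-\gamma}$. No regularity of the distribution is needed, and the only moment
required is that of order $1/\gamma$. The spectrum is the whole line. It is purely
absolutely continuous for $\gamma>1/2$, as conjectured by Breuer, and pure point
for $\gamma<1/2$. At $\gamma=1/2$ we locate the transition and compute the local
dimension of the spectral measure. The results also cover discrete Schr\"odinger
operators with decaying Bernoulli potentials.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Given positive numbers $\{a(n)\}_{n=1}^\infty$ and real numbers
$\{b(n)\}_{n=1}^\infty$, the associated Jacobi matrix acts on $\ell^2(\bbN)$ by
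\[
(J\psi)(n)=a(n)\psi(n+1)+b(n)\psi(n)+a(n-1)\psi(n-1),\qquad \psi(0)=0 .
\]
If $\sum a(n)^{-1}=\infty$, then $J$ is essentially self-adjoint on finitely
supported sequences (Carleman's criterion). We write $\mu$ for the spectral measure
of $\delta_1$, and $\psi^E$ for the solution of $J\psi=E\psi$ with $\psi^E(1)=1$.
The polynomials $E\mapsto\psi^E(n)$ are orthonormal in $L^2(\mu)$, and
$\mu(\{E\})=\|\psi^E\|^{-2}$.

Let $0\le\eta_1\le1$, $\eta_2<\eta_1$ and $\lambda_1,\lambda_2>0$, and put
$\gamma=\eta_1-\eta_2$. Let $\{X(n)\}$ and $\{Y(n)\}$ be two independent sequences
of i.i.d.\ copies of real random variables $X$ and $Y$. This paper concerns the
random matrix with
\begin{equation}\label{model}
a(n)=\lambda_1n^{\eta_1}+\lambda_2n^{\eta_2}Y(n),\qquad
b(n)=\lambda_2n^{\eta_2}X(n).
\end{equation}

This family was introduced by Breuer \cite{Br}. He assumed that $0<\eta_1<1$, that
$X$ and $Y$ are centered with all moments finite, that $\bbE X^2=4\bbE Y^2=1$, and
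that $X$ has a density. He proved that $\mu$ is one-dimensional for $\gamma>1/2$ and
pure point for $\gamma<1/2$, and that at $\gamma=1/2$ it is pure point or singular
continuous, depending on the coupling. He conjectured absolute continuity for
$\gamma>1/2$. For $\gamma<1/2$ he identified the spectrum only when
$\eta_1>2\eta_2$.

The case $\eta_1=0$, $Y=0$ is that of Schr\"odinger operators with decaying random
potentials \cite{Si,DSS,KLS}; see \cite{BMT} for a survey. There, absolute
continuity for $\gamma>1/2$ is known \cite{KLS}, also over a background of bounded
variation \cite{KL}. For $\gamma\le1/2$, the proofs known to us require a density,
or else apply to almost every boundary condition, since they average over single
entries of the matrix. The methods of \cite{CKM,GK} allow singular distributions but
need disorder that does not decay. The recent averaging theorem of \cite{LPPS}, for
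bounded Jacobi matrices, allows singular laws of Frostman type, but not atoms.

We shall assume only the following:

(i) $\bbE|X|^{1/\gamma}+\bbE|Y|^{1/\gamma}<\infty$.

(ii) If $\gamma\le1/2$, then $\bbE X=\bbE Y=0$ and $\bbE X^2>0$.

\noindent
By Borel--Cantelli, (i) says exactly that the perturbation in \eqref{model} is
almost surely $o(n^{\eta_1})$. In particular, $a(n)>0$ for large $n$. As in
\cite{Br}, $J$ denotes the infinite part of the matrix on which the off-diagonal
terms are positive.

If $\eta_1>0$, let $\Sigma=\bbR$ and $k=\pi/2$. If $\eta_1=0$, let
$\Sigma=(-2\lambda_1,2\lambda_1)$ and, for $E\in\Sigma$, define $k\in(0,\pi)$ by
$2\lambda_1\cos k=E$. For $\gamma\le1/2$ set
$\sigma^2=(\lambda_2/\lambda_1)^2\,\bbE X^2$,
$\tau^2=(\lambda_2/\lambda_1)^2\,\bbE Y^2$, and
\begin{equation}\label{Lambda}
\Lambda(E)=\begin{cases}
\dfrac{\sigma^2+4\tau^2}{4\sin^2k}&\text{if }\eta_1<2\gamma,\\[3mm]
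\dfrac12\displaystyle\int_\bbT(\sigma^2\cos^22\theta+4\tau^2\sin^22\theta)\,d\nu_E(\theta)
&\text{if }\eta_1\ge2\gamma.
\end{cases}
\end{equation}
Here $\bbT=\bbR/\pi\mathbb Z$, and $\nu_E$ is the stationary law of the diffusion on
$\bbT$ with generator
\begin{equation}\label{generator}
\frac{\sigma^2}8\Big(\partial_\theta^2+(\cos2\theta\,\partial_\theta)^2\Big)
+\frac{\tau^2}2(\sin2\theta\,\partial_\theta)^2+\beta\,\partial_\theta ,
\end{equation}
where $\beta=-E/(2\lambda_1)$ if $\eta_1=2\gamma$, and $\beta=0$ if
$\eta_1>2\gamma$. Note that $\Lambda(E)>0$. Under the normalization of \cite{Br},
both lines of \eqref{Lambda} give $\frac12(\lambda_2/\lambda_1)^2$.

Our main result is

\begin{theorem}\label{main}
Assume {\rm(i)} and {\rm(ii)}. With probability one, the essential spectrum of $J$
is $\overline\Sigma$ and the following holds.
\begin{enumerate}
\item If $\gamma>\frac12$, then $\mu$ and Lebesgue measure are mutually absolutely
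continuous on $\Sigma$.
\item If $\gamma=\frac12$, then for $\mu$-a.e.\ $E\in\Sigma$,
\[
\psi^E(n)^2+\psi^E(n+1)^2=n^{-\Lambda(E)-\eta_1+o(1)} .
\]
\begin{enumerate}
\item On $\{E\in\Sigma:\Lambda(E)>1-\eta_1\}$, $\mu$ is pure point.
\item On $\{E\in\Sigma:\Lambda(E)\le1-\eta_1\}$, $\mu$ is purely singular
continuous, and for $\mu$-a.e.\ $E$ in this set,
\[
\lim_{\eps\downarrow0}\frac{\log\mu([E-\eps,E+\eps])}{\log\eps}
=1-\frac{\Lambda(E)}{1-\eta_1}.
\]
\end{enumerate}
\item If $\gamma<\frac12$, then $\mu$ is pure point, and for every eigenvalue
$E\in\Sigma$,
\[
\lim_{n\to\infty}\frac{\log\big(\psi^E(n)^2+\psi^E(n+1)^2\big)}{n^{1-2\gamma}}
=-\frac{\Lambda(E)}{1-2\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
The theorem applies when $X=\pm1$ and $Y=0$. With $\eta_1=0$ it thus gives the phase
diagram of \cite{KLS} for decaying Bernoulli potentials.
\end{remark*}

\begin{remark*}
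The factor $(1-2\gamma)^{-1}$ in (3) comes from $\sum_{j\le n}j^{-2\gamma}$. It is
missing from the decay rate stated in the arXiv version of \cite{Br}.
\end{remark*}

\begin{remark*}
The second line of \eqref{Lambda} reflects the band center anomaly of \cite{KW,DG}.
When $\eta_1\ge2\gamma$, the effective energy $E/a(n)$ vanishes so quickly that
every $E$ is subject to it.
\end{remark*}

In case (3) the localization is dynamical as well.

\begin{theorem}\label{dynloc}
Assume {\rm(i)}, {\rm(ii)} and $\gamma<\frac12$. With probability one, for every
compact $I\subset\Sigma$ and every $j$ there are $C,c>0$ such that for all $n$,
\[
\sup_{t\in\bbR}\big|\big(\delta_n,e^{-itJ}1_I(J)\delta_j\big)\big|
\le Ce^{-cn^{1-2\gamma}}.
\]
\end{theorem}

The moment condition on $X$ in case (1) cannot be weakened. This is the content of
the next result, which is in the spirit of Simon and Spencer \cite{SS}.

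\begin{theorem}\label{sharp}
If $\bbE|Y|^{1/\gamma}<\infty$ and $\bbE|X|^{1/\gamma}=\infty$, then almost surely
$J$ has no absolutely continuous spectrum.
\end{theorem}

We do not determine which kind of singular spectrum occurs in Theorem~\ref{sharp},
and for $\gamma\le1/2$ we do not treat purely off-diagonal disorder.

Theorem~\ref{main} is proved in the next section, and Theorems~\ref{dynloc} and
\ref{sharp} in Section~3. The Appendix contains a deterministic estimate on local
dimensions.

Our starting point is that $\mu$ is the weak limit of measures with densities
comparable to $R_n(E)^{-2}$, where $R_n$ is a Pr\"ufer radius. For rotation
invariant Verblunsky coefficients the analogous densities form a martingale, and
Alberts and Normand \cite{AN} used this to study solutions at an energy sampled from
the spectral measure. We borrow that point of view. Here there is no such symmetry.
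The main new step, Theorem~\ref{wegner}, shows that $R_n^{-2}$ is nevertheless a
martingale up to a bounded factor, whatever the distribution. This replaces spectral
averaging. To prove it we compare the Pr\"ufer phase with a diffusion, as is done
for weak stationary disorder in \cite{SSB}, and correct the comparison until its
error is summable.

\section{Proof of Theorem \ref{main}}

Throughout, $I$ is a bounded open interval with $\overline I\subset\Sigma$. Countably
many such intervals cover $\Sigma$. All estimates are uniform in $E\in I$, and
$f\asymp g$ means that $f/g$ lies between two positive constants. Write
\[
s_n=\lambda_1n^{\eta_1},\qquad a(n)=s_n(1+y_n),\qquad b(n)=s_nx_n .
\]
Fix an even $n_0$, large in terms of $I$. For $n>n_0$, replace $x_n$ by
$x_n1_{\{|x_n|\le1/4\}}$ and $y_n$ by $y_n1_{\{|y_n|\le1/4\}}$. By (i), the
probability that this changes the matrix tends to zero as $n_0\to\infty$. It
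therefore suffices to treat the truncated matrix, with the first $n_0$ pairs
$(a(n),b(n))$ frozen at arbitrary values with $a(n)>0$. (Discarding initial rows only
relabels the first site.) From now on $x_n,y_n$ are the truncated variables,
$\bar x_n,\bar y_n$ are their means, $\sigma_n^2=\bbE x_n^2$,
$\tau_n^2=\bbE y_n^2$, and $\calF_n$ is generated by $x_j,y_j$, $j\le n$.

Call a nonnegative sequence \emph{negligible} if it is summable, when
$\gamma\ge1/2$, or if it is $O(n^{-2\gamma-\delta})$ for some $\delta>0$, when
$\gamma<1/2$. The symbol $\rho_n$ stands for a deterministic negligible sequence,
which may change from line to line.

\begin{lemma}\label{truncation}
The sequence $\bar x_n$ has bounded variation and tends to zero, and $\bbE|x_n|^3$
is negligible. If $\gamma>1/2$, then $\sigma_n^2$ is negligible. If $\gamma\le1/2$,
then $\bar x_n=o(1/n)$ and $n^{2\gamma}\sigma_n^2$ increases to $\sigma^2$. The same
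holds for $y_n$, with $\tau$ in place of $\sigma$.
\end{lemma}

\begin{proof}
Let $z_n=(\lambda_2/\lambda_1)n^{-\gamma}X$, so that $x_n$ has the law of
$z_n'=z_n1_{\{|z_n|\le1/4\}}$. For fixed $X$, the sequence $z_n'$ vanishes up to an
index of order $|X|^{1/\gamma}$ and then tends monotonically to zero. Its variation
is thus at most $1/2$, and $\sum_n|z_n'|^q\le C(1+|X|^{1/\gamma})$ for $q>1/\gamma$.
Taking expectations gives the claims on bounded variation and summability. For
$\gamma<1/2$, use $\bbE|x_n|^3\le Cn^{-q\gamma}$ with $q=\min(3,1/\gamma)>2$. For
$\gamma\le1/2$, (ii) gives
$|\bar x_n|\le C\,\bbE[|z_n|^{1/\gamma};|z_n|>1/4]=o(1/n)$. The claim on
$n^{2\gamma}\sigma_n^2$ is monotone convergence.
\end{proof}

Let $\Phi_n=\big(s_n^{1/2}\psi^E(n+1),\,s_n^{-1/2}a(n)\psi^E(n)\big)^{\mathsf T}$.
Then $\Phi_n=A_n\Phi_{n-1}$, where
\begin{equation}\label{An}
A_n=\begin{pmatrix}t_n/g_n&-1/g_n\\ g_n&0\end{pmatrix},\qquad
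g_n=\frac{a(n)}{\sqrt{s_ns_{n-1}}},\qquad t_n=\frac{E-b(n)}{s_{n-1}} .
\end{equation}
The matrices $A_n$ are independent and have determinant one. We need the following
form of Carmona's formula \cite{Ca}.

\begin{lemma}\label{carmona}
The measures $\pi^{-1}|\Phi_n(E)|^{-2}dE$ are probability measures on $\bbR$, and
they converge weakly to $\mu$.
\end{lemma}

\begin{proof}
Let $K_n$ be the upper left $n\times n$ corner of $J$, with $b(n)$ replaced by
$b(n)-i\kappa$, where $\kappa=a(n)^2/s_n$. An eigenvector of $K_n$ with real
eigenvalue would vanish at $n$, hence identically. So
$m_n(z)=(\delta_1,(K_n-z)^{-1}\delta_1)$ is a rational Herglotz function without
real poles, asymptotic to $-1/z$. For real $E$,
\[
\im m_n(E)=\kappa\,|(\delta_n,(K_n-E)^{-1}\delta_1)|^2
=\frac{\kappa}{|a(n)\psi^E(n+1)+i\kappa\psi^E(n)|^2}=|\Phi_n(E)|^{-2}.
\]
Finitely supported vectors form a core for $J$, each satisfies $K_n\phi=J\phi$ for
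large $n$, and $\|(K_n-z)^{-1}\|\le1/\im z$. Hence
$m_n(z)\to(\delta_1,(J-z)^{-1}\delta_1)$ for $\im z>0$.
\end{proof}

We now introduce Pr\"ufer variables. Let $\bar A_n,\bar g_n,\bar t_n$ be given by
\eqref{An} with $x_n,y_n$ replaced by their means. Then
\begin{equation}\label{factor}
A_n=e^{\log(1+\hat y_n)\sfH}\,\bar A_n\,e^{\hat x_n\sfN},\qquad
\sfH=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
\sfN=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\end{equation}
where $\hat x_n=(s_n/s_{n-1})(x_n-\bar x_n)$ and
$\hat y_n=(y_n-\bar y_n)/(1+\bar y_n)$ are independent, centered and bounded, with
$|\hat y_n|\le2/3$. For $n>n_0$ define $k_n\in(0,\pi)$ by
$2\cos k_n=\bar t_n/\bar g_n$, and put
\[
C(\kappa)=\frac1{\sqrt{\sin\kappa}}
\begin{pmatrix}\sin\kappa&0\\-\cos\kappa&1\end{pmatrix},\qquad
C_n=C(k_n)\diag(\bar g_n^{1/2},\bar g_n^{-1/2}).
\]
Then $C_n\bar A_nC_n^{-1}=\Rot(k_n)$, the rotation by $k_n$. By
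Lemma~\ref{truncation}, $k_n\to k$, $C_n\to C(k)$, and $\|C_n-C_{n-1}\|$ is
negligible. (For $\gamma<1/2$ it is $O(1/n)$.) If $\gamma\le1/2$, then moreover
$\|C_n-C(k)\|=O(n^{-\delta})$ for some $\delta>0$, and
\begin{equation}\label{kn}
k_n=k_n^0+o(1/n),\qquad\text{where } 2\cos k_n^0=E/s_n .
\end{equation}
With $C_{n_0}=C_{n_0+1}$, $\phi_n=\sum_{n_0<j\le n}k_j$ and
$u_\theta=(\cos\theta,\sin\theta)^{\mathsf T}$, define
\[
W_n=\Rot(-\phi_n)C_n\Phi_n=R_nu_{\theta_n},\qquad R_n>0 .
\]
Thus
\begin{equation}\label{compare}
R_n^2\asymp|\Phi_n|^2\asymp s_n\big(\psi^E(n)^2+\psi^E(n+1)^2\big).
\end{equation}
By \eqref{factor}, $W_n=G_nW_{n-1}$ with
\begin{equation}\label{Gn}
G_n=e^{\log(1+\hat y_n)\sfH_n}e^{\hat x_n\sfN_n}B_n .
\end{equation}
Here $Q_n=\Rot(-\phi_{n-1})C_n$, $\sfN_n=Q_n\sfN Q_n^{-1}$,
$\sfH_n=Q_n\bar A_n^{-1}\sfH\bar A_nQ_n^{-1}$, and
$B_n=Q_nC_{n-1}^{-1}\Rot(\phi_{n-1})$. The $G_n$ are independent, uniformly bounded
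and of determinant one, and $\|B_n-1\|$ is negligible.

Given $p\in\bbR$, identify a function $f$ on $\bbT$ with its even extension
$f(Ru_\theta)=R^pf(\theta)$ to $\bbR^2\setminus\{0\}$, and set
$P_nf=\bbE[f\circ G_n]$. The operator $P_n$ depends on $p$ and preserves positivity,
and
\begin{equation}\label{markov}
\bbE[R_n^pf(\theta_n)\mid\calF_{n-1}]=R_{n-1}^p\,(P_nf)(\theta_{n-1}).
\end{equation}
For a function $\alpha$ on $\bbT$, let
\[
D_\alpha f=\alpha f'-\tfrac p2\alpha'f .
\]
We say that a sequence of operators is $O(\eps_n)$ if, for some $r_0$ and every $r$,
their norms from the Sobolev space $H^{r+r_0}(\bbT)$ to $H^r(\bbT)$ are at most
$C_r\eps_n$. All such bounds are locally uniform in $p$.

\begin{lemma}\label{expansion}
If $\gamma>1/2$, then $P_n=1+O(\rho_n)$. If $\gamma\le1/2$, then
$P_n=1+L_n+O(\rho_n)$, where
\[
L_n=\frac{\sigma_n^2}2D_{\alpha_n}^2
+\frac{\tau_n^2}2\big(D_{\tilde\alpha_n}^2-D_{\tilde\alpha_n}\big)
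\]
and, with $\vartheta=\theta+\phi_{n-1}$,
\[
\alpha_n(\theta)=\frac{\cos^2\vartheta}{\sin k},\qquad
\tilde\alpha_n(\theta)=\frac{2\cos\vartheta\cos(\vartheta+k)}{\sin k}.
\]
\end{lemma}

\begin{proof}
For a traceless matrix $Z$, put $\alpha(\theta)=\det(u_\theta,Zu_\theta)$. Then
$\alpha'=-2(u_\theta,Zu_\theta)$, so the group $f\mapsto f\circ e^{tZ}$ has generator
$D_\alpha$. By Taylor's formula it equals
$1+tD_\alpha+\frac12t^2D_\alpha^2+O(|t|^3)$ for bounded $t$ and $Z$. Apply this to
the two random factors in \eqref{Gn} and take expectations. Since $\hat x_n,\hat y_n$
are independent and centered,
\[
P_n=1+\tfrac12(\bbE\hat x_n^2)D_\alpha^2
+\tfrac12(\bbE\hat y_n^2)(D_{\tilde\alpha}^2-D_{\tilde\alpha})+O(\rho_n),
\]
where $\alpha,\tilde\alpha$ correspond to $\sfN_n,\sfH_n$. Explicitly,
$\alpha=w_1^2$ for $w=C_n^{-1}u_\vartheta$, and
$\tilde\alpha=2\tilde w_1\tilde w_2$ for $\tilde w=C_n^{-1}u_{\vartheta+k_n}$. For
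$\gamma>1/2$ the second order terms are negligible. For $\gamma\le1/2$, replacing
$\bbE\hat x_n^2,\bbE\hat y_n^2,C_n,k_n$ by $\sigma_n^2,\tau_n^2,C(k),k$ costs
$O(n^{-2\gamma-\delta})$. Finally,
$C(k)^{-1}u_\vartheta=(\sin k)^{-1/2}(\cos\vartheta,\cos(\vartheta-k))^{\mathsf T}$.
\end{proof}

Define a finite measure $\bbQ$ on pairs $(\omega,E)$, $E\in I$, by
\[
\int F\,d\bbQ=\bbE\int_IF(\omega,E)\,d\mu_\omega(E),
\]
and let $\calG_n$ be the product of $\calF_n$ and the Borel sets of $I$. A statement
holds $\bbQ$-a.e.\ precisely when, almost surely, it holds for $\mu$-a.e.\ $E\in I$.
The key to the case $\gamma\le1/2$ is

\begin{theorem}\label{wegner}
Let $\gamma\le1/2$. Uniformly in $N\ge n\ge n_0$,
\begin{equation}\label{martingale}
\bbE[R_N^{-2}\mid\calF_n]\asymp R_n^{-2}.
\end{equation}
Consequently, uniformly in $n\ge n_0$ and in $\calG_n$-measurable $F\ge0$,
\begin{equation}\label{tilt}
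\int F\,d\bbQ\asymp\int_I\bbE[FR_n^{-2}]\,dE .
\end{equation}
\end{theorem}

The proof uses some standard facts about a parabolic equation
$\partial_tf=\calA(t)f$ on $\bbT$. Assume that $\calA(t)$ is a second order
differential operator, piecewise constant in $t$, whose leading coefficient is
bounded below and whose coefficients are bounded in every $C^r$, uniformly in $t$.
Let $U(t,t')$, $t\ge t'$, be the propagator. Energy estimates give
\begin{equation}\label{energy}
\|U(t,t')\|_{H^r\to H^r}\le C_re^{C_r(t-t')},\qquad
\|U(t+1,t)\|_{L^2\to H^r}\le C_r .
\end{equation}
By Aronson's two-sided Gaussian bounds \cite{Ar}, periodized, the kernel of
$U(t+1,t)$ lies between two positive constants $c_0$ and $C_0$. All constants depend
only on the stated bounds for the coefficients.

\begin{lemma}\label{parabolic}
Suppose also that $\int_\bbT\calA(t)f=0$ for all $t$ and all smooth $f$. Then
$U(t,t')1\asymp1$ and $\|U(t,t')1\|_{H^r}\le C_r$. If $\int_\bbT f=0$, then
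$\|U(t,t')f\|_{H^r}\le C_re^{-c(t-t')}\|f\|_{H^r}$.
\end{lemma}

\begin{proof}
The propagator preserves positivity and integrals. For $t-t'\ge1$ the kernel bounds
give $\pi c_0\le U(t,t')1\le\pi C_0$. For shorter times use the maximum principle.
The $H^r$ bound then follows from \eqref{energy}. If $\int f=0$, we may subtract
$c_0$ from the kernel, so that $\|U(t+1,t)f\|_{L^1}\le(1-\pi c_0)\|f\|_{L^1}$.
Iterate, and pass from $L^1$ to $H^r$ by the upper kernel bound and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wegner}]
For any $p$, and $m>n_0/2$, put
\begin{equation}\label{TS}
T_m=P_{2m-1}P_{2m},\quad \calA_m=m^{2\gamma}(L_{2m-1}+L_{2m}),\quad
S_m=\exp(m^{-2\gamma}\calA_m).
\end{equation}
The coefficients of $\calA_m$ are bounded trigonometric polynomials of degree at most
four. Since $\sigma>0$, the leading one is at least
\[
c\big(\cos^4(\theta+\phi_{2m-2})+\cos^4(\theta+\phi_{2m-2}+k_{2m-1})\big).
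\]
This is bounded below, because $k_n$ stays away from $0$ and $\pi$. Thus
$S_{m+1}\cdots S_{m'}$ is a propagator of the above kind, over a time
$\sum_{m<i\le m'}i^{-2\gamma}$. Taylor's formula and \eqref{energy} give
$S_m=1+m^{-2\gamma}\calA_m+O(m^{-4\gamma})$. Hence, by Lemma~\ref{expansion},
\begin{equation}\label{error}
\calE_m:=T_m-S_m=O(\rho_m).
\end{equation}

Now take $p=-2$. Then $D_\alpha f=(\alpha f)'$, so Lemma~\ref{parabolic} applies.
Also, $|Gu_\theta|^{-2}$ is the Jacobian of the action of $G\in SL_2(\bbR)$ on
$\bbT$, so $T_m$ preserves integrals. Therefore $\calE_mf$ has integral zero for
every $f$.

Fix $M$. For $m\le M$ define
\[
h^0_m=S_{m+1}\cdots S_M1,\qquad
h_m^j=\sum_{m<i\le M}S_{m+1}\cdots S_{i-1}\,\calE_ih_i^{j-1}\quad(j\ge1).
\]
All bounds below are independent of $M$. By Lemma~\ref{parabolic}, $h_m^0\asymp1$,
and $h_m^0$ is bounded in every $H^r$. If $\gamma<1/2$, fix $\delta>0$ such that
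$\calE_m=O(m^{-2\gamma-\delta})$. By induction on $j$, for all $r$ at once, the decay
in Lemma~\ref{parabolic} gives
\[
\|h_m^j\|_{H^r}\le C_{r,j}\sum_{i>m}i^{-2\gamma-j\delta}
\exp\Big(-c\sum_{m<l<i}l^{-2\gamma}\Big)\le C'_{r,j}\,m^{-j\delta}.
\]
Choose an integer $q\ge1/\delta$ if $\gamma<1/2$, and let $q=0$ if $\gamma=1/2$. Put
$h_m=h_m^0+\dots+h_m^q$. Then $h_M=1$, and $h_m\asymp1$ for $m\ge m_1$, with $m_1$
independent of $M$. We have $h^0_{m-1}=S_mh^0_m$ and
$h^j_{m-1}=S_mh_m^j+\calE_mh_m^{j-1}$. Summing over $j$,
\[
T_mh_m=h_{m-1}+\calE_mh_m^q .
\]
The supremum norm of the last term is bounded by a summable sequence. Enlarging
$m_1$ if needed, we obtain the pointwise bounds
\[
(1-\eps_m)h_{m-1}\le T_mh_m\le(1+\eps_m)h_{m-1}\qquad(m>m_1),
\]
with $0\le\eps_m\le1/2$ and $\sum\eps_m<\infty$. Since the $T_m$ preserve
positivity, these bounds can be iterated, and they give
$T_{m+1}\cdots T_M1\asymp h_m\asymp1$. By \eqref{markov}, this is \eqref{martingale}
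for even $N\ge n\ge2m_1$. The remaining cases involve a bounded number of further
steps, and each step changes $R_n$ by a bounded factor.

Let $\zeta\in C_c(I)$ be nonnegative, and let $\Omega'\in\calF_n$. By
Lemma~\ref{carmona}, bounded convergence, \eqref{compare} and \eqref{martingale},
\[
\int1_{\Omega'}\zeta\,d\bbQ
=\lim_{N\to\infty}\frac1\pi\int_I\zeta\,\bbE[1_{\Omega'}|\Phi_N|^{-2}]\,dE
\asymp\int_I\zeta\,\bbE[1_{\Omega'}R_n^{-2}]\,dE .
\]
A monotone class argument gives \eqref{tilt}.
\end{proof}

In particular, \eqref{tilt} shows that $\mu(\{0\})=0$ almost surely. So in the next
three propositions there is no loss in assuming that $0\notin\overline I$, and we do
so. Let $\Gamma_n=\sum_{j\le n}j^{-2\gamma}$.

\begin{proposition}\label{decay}
If $\gamma\le1/2$, then $\Gamma_n^{-1}\log R_n^2\to-\Lambda(E)$, $\bbQ$-a.e.
\end{proposition}

\begin{proof}
We first construct a differentiable function $\ell(p)=\ell_E(p)$ with $\ell(-2)=0$
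and $\ell'(-2)=-\Lambda(E)/2$ and, for each $p$ and $E$, a $\bbP$-supermartingale
$Z_n$, indexed by even $n$, such that
\begin{equation}\label{Zn}
Z_n=R_n^p\exp\big(-(\ell(p)+o(1))\Gamma_n\big).
\end{equation}
The $o(1)$ will be uniform in $\omega$ and $E$.

\emph{Suppose that $\eta_1<2\gamma$.} The mean of $D_\alpha^21$ over $\bbT$ is
$p(p+2)/4$ times the mean of $(\alpha')^2$. Hence
\[
L_n1=\frac{p(p+2)}4\Lambda_n
+\sum_{m\in\{\pm2,\pm4\}}c_{n,m}e^{im(\theta+\phi_{n-1})},\qquad
\Lambda_n=\frac{\sigma_n^2+4\tau_n^2}{4\sin^2k},
\]
where $c_{n,m}$ is a linear combination of $\sigma_n^2$ and $\tau_n^2$ with
coefficients independent of $n$. Let $d_{j,m}=e^{imk_j^0}-1$. Since
$0\notin\overline I$, for large $j$ we have $|d_{j,m}|\ge cj^{-\eta_1}$ and
$|d_{j+1,m}-d_{j,m}|\le Cj^{-1-\eta_1}$. By \eqref{kn},
\[
e^{im\phi_{j-1}}=\frac{e^{im\phi_j}-e^{im\phi_{j-1}}}{d_{j,m}}+O(j^{\eta_1-1}).
\]
By Lemma~\ref{truncation}, both the supremum and the variation of $c_{j,m}/d_{j,m}$
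over $j>n$ are $O(n^{\eta_1-2\gamma})$. Summation by parts now shows that
\[
\chi_n=\sum_{j>n}\Big(L_j1-\frac{p(p+2)}4\Lambda_j\Big)
\]
converges, and is $O(n^{\eta_1-2\gamma})$ in every $H^r$. Let $f_n=1+\chi_n$. Since
$n^{\eta_1-4\gamma}$ is negligible, Lemma~\ref{expansion} gives, for large $n$,
\begin{equation}\label{corrector}
f_n\asymp1,\qquad
P_nf_n=f_{n-1}\exp\Big(\frac{p(p+2)}4\Lambda_n+O(\rho_n)\Big).
\end{equation}
Now $n^{2\gamma}\Lambda_n\to\Lambda(E)$ and $\sum_{j\le n}\rho_j=o(\Gamma_n)$. So,
by \eqref{markov}, a deterministic multiple of $R_n^pf_n(\theta_n)$ is a
supermartingale satisfying \eqref{Zn}, with $\ell(p)=p(p+2)\Lambda(E)/4$.

\emph{Suppose that $\eta_1\ge2\gamma$.} Then $k=\pi/2$,
$\alpha_n=\cos^2\vartheta$ and $\tilde\alpha_n=-\sin2\vartheta$. By \eqref{kn},
$k_n=\pi/2+\beta n^{-2\gamma}+o(n^{-2\gamma})$. Let
\[
\calL_p=\frac{\sigma^2}8\big(\partial_\theta^2+D_{\cos2\theta}^2\big)
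+\frac{\tau^2}2D_{\sin2\theta}^2+\beta\,\partial_\theta ,
\]
so that $\calL_0$ is \eqref{generator}. This elliptic operator on $\bbT$ has an
algebraically simple principal eigenvalue $\ell(p)$, with a smooth positive
eigenfunction $f$, and both depend analytically on $p$ and $\beta$. Put
$f_n=f(\cdot+\phi_n)$. A shift by $\pi/2$ turns $\cos^2\theta$ into $\sin^2\theta$
and reverses the sign of $\sin2\theta$. Moreover,
$D_{\cos^2\theta}^2+D_{\sin^2\theta}^2=\frac12(\partial_\theta^2+D_{\cos2\theta}^2)$.
Hence Lemma~\ref{expansion} gives
\[
P_{n+1}P_{n+2}f_{n+2}=\big(f+2n^{-2\gamma}\calL_pf\big)(\cdot+\phi_n)
+o(n^{-2\gamma})+O(\rho_n).
\]
Since $\calL_pf=\ell(p)f$, this yields \eqref{Zn} as before. Clearly $\ell(0)=0$.
First order perturbation theory gives
\[
\ell'(0)=\int\partial_p(\calL_p1)\big|_{p=0}\,d\nu_E
=\int\Big(\frac{\sigma^2}4\cos^22\theta+\tau^2\sin^22\theta\Big)d\nu_E
=\frac{\Lambda(E)}2 .
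\]
The adjoint of $D_\alpha$ at $p$ is $-D_\alpha$ at $-2-p$. So the adjoint of
$\calL_p$ is conjugate to $\calL_{-2-p}$ by $\theta\mapsto-\theta$. Therefore
$\ell(-2-p)=\ell(p)$, and $\ell$ has the required properties.

In either case, let $n_1$ be the initial index of $Z_n$, and let $n^*$ be the first
index with $Z_nR_n^2>K$. By \eqref{tilt} and optional stopping,
\begin{align*}
\bbQ(n^*<\infty)&\le C\sum_n\int_I\bbE[R_n^{-2};n^*=n]\,dE\\
&\le\frac CK\sum_n\int_I\bbE[Z_n;n^*=n]\,dE\le\frac CK\int_I\bbE Z_{n_1}\,dE .
\end{align*}
Thus $\sup_nZ_nR_n^2<\infty$, $\bbQ$-a.e. Since $R_{n+1}\asymp R_n$, this means that
\[
(p+2)\log R_n\le(\ell(p)+o(1))\Gamma_n .
\]
Let $p$ tend to $-2$ through the rationals, from each side. We get
$\Gamma_n^{-1}\log R_n\to\ell'(-2)=-\Lambda(E)/2$.
\end{proof}

For $\gamma=1/2$, Proposition~\ref{decay} does not decide whether $\psi^E\in\ell^2$
when $\Lambda(E)=1-\eta_1$. This is settled by

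\begin{proposition}\label{noatoms}
If $\gamma=1/2$, then $\psi^E\notin\ell^2$ for $\bbQ$-a.e.\ $(\omega,E)$ with
$\Lambda(E)\le1-\eta_1$.
\end{proposition}

\begin{proof}
Since $\Lambda>0$, we may assume $\eta_1<1=2\gamma$. Thus \eqref{corrector} holds,
with $\rho_n$ summable. Put $v_n=\sum_{n_0<j\le n}\Lambda_j$ and
$\xi_n=\log R_n^2+v_n$. By Lemma~\ref{truncation}, $v_n\le\Lambda(E)\log n$ and
$v_n\to\infty$. By \eqref{tilt}, for $\calG_N$-measurable $F\ge0$,
\[
\bbE_\bbQ[F\mid\calG_n]\asymp R_n^2\,\bbE[FR_N^{-2}\mid\calF_n].
\]
Iterating \eqref{corrector} with $p=2t-2$, we find that, uniformly in $t\in[0,1]$
and in large $N\ge n$,
\[
\bbE_\bbQ[e^{t\xi_N}\mid\calG_n]\asymp\exp\big(t\xi_n+t^2(v_N-v_n)\big).
\]
Take $t=K(v_N-v_n)^{-1/2}$, with $K$ a large constant, and let $N\to\infty$.
Eventually the conditional mean of $e^{t\xi_N}$ is at least $2$, while that of
$e^{2t\xi_N}$ is at most $Ce^{4K^2}$. By Cauchy--Schwarz, there is $c_1>0$,
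independent of $n$, such that
\begin{equation}\label{PZ}
\liminf_{N\to\infty}\bbQ(\xi_N\ge0\mid\calG_n)\ge c_1 .
\end{equation}
If $\xi_N\ge0$ and $\Lambda(E)\le1-\eta_1$, then
$\psi^E(N)^2+\psi^E(N+1)^2\ge c/N$, by \eqref{compare}. Let $\mathcal B$ be the
event that $\Lambda(E)\le1-\eta_1$ and $\|\psi^E\|^2\le K'$. Then
\[
\sum_{N>n}\frac cN\,\bbQ\big(\mathcal B\cap\{\xi_N\ge0\}\mid\calG_n\big)\le2K' .
\]
By \eqref{PZ}, this forces $\bbQ(\mathcal B\mid\calG_n)\le1-c_1$. As $n\to\infty$
the left side tends to $1_{\mathcal B}$, by L\'evy's zero-one law. So
$\bbQ(\mathcal B)=0$ for every $K'$.
\end{proof}

To compute dimensions we also need to control a second solution. Let $\varphi^E$
solve the eigenvalue equation for $n>1$, normalized by
\begin{equation}\label{wronskian}
a(n)\big(\psi^E(n+1)\varphi^E(n)-\varphi^E(n+1)\psi^E(n)\big)=1 .
\end{equation}

\begin{proposition}\label{second}
If $\gamma=1/2$, then $\varphi^E(n)^2\le n^{\Lambda(E)-\eta_1+o(1)}$, $\bbQ$-a.e.
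\end{proposition}

\begin{proof}
Let $M_j=\max_{2^j<n\le2^{j+1}}\|G_n\cdots G_{2^j+1}\|$. For $p=4$ we have
$P_n1\le1+C/n+\rho_n$, and the product of these bounds over a dyadic block is
bounded. The maximal inequality for supermartingales, applied to the images of two
basis vectors, gives $\bbP(M_j>t)\le Ct^{-4}$. Now $M_j$ is independent of
$\calF_{2^j}$, and $R_{2^{j+1}}^{-2}\le M_j^2R_{2^j}^{-2}$. By Theorem~\ref{wegner},
\[
\bbQ(M_j>2^{\eps j})\le C\int_I\bbE R_{2^j}^{-2}\;\bbE[M_j^2;M_j>2^{\eps j}]\,dE
\le C2^{-2\eps j}.
\]
Hence $M_j=2^{o(j)}$, $\bbQ$-a.e.

Define $\widetilde W_n$ from $\varphi^E$ as $W_n$ was defined from $\psi^E$. Then
$\det(W_n,\widetilde W_n)=1$, so that
$\widetilde W_n=c_nW_n+R_n^{-2}W_n^\perp$ for some real $c_n$. For
$2^j<n\le2^{j+1}$, the vector $\widetilde W_n-c_{2^j}W_n$ is the image of
$R_{2^j}^{-2}W_{2^j}^\perp$ under $G_n\cdots G_{2^j+1}$. By
Proposition~\ref{decay},
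\[
|c_n-c_{2^j}|\le\frac{M_j}{R_{2^j}R_n}\le2^{j(\Lambda(E)+o(1))}.
\]
Summing over $j$ gives $|c_n|\le n^{\Lambda(E)+o(1)}$. Therefore
$|\widetilde W_n|\le n^{\Lambda(E)/2+o(1)}$, and the claim follows as in
\eqref{compare}.
\end{proof}

The lower bound in \eqref{tilt} identifies the spectrum.

\begin{proposition}\label{spectrum}
If $\gamma\le1/2$, then almost surely $1_I(J)$ has infinite rank.
\end{proposition}

\begin{proof}
For an interval $B\subset\bbN$, let $\calN(B)$ be the rank of $1_I(J_B)$, where
$J_B$ is the restriction of $J$ to $B$. By \eqref{compare} and \eqref{tilt},
\[
\bbE\,\calN(\bbN)=\sum_n\int\psi^E(n)^2\,d\bbQ
\ge c\sum_{n>n_0}s_n^{-1}\int R_n^2\,d\bbQ\ge c'|I|\sum_{n>n_0}s_n^{-1}=\infty .
\]
Cutting a bond is a perturbation of rank two. So for adjacent intervals,
$\calN(B\cup B')$ and $\calN(B)+\calN(B')$ differ by at most $2$. In particular,
$\calN(B)\le\calN(\bbN)+4$ for all $B$, and $\{\calN(\bbN)<\infty\}$ is a tail event.

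Suppose that this event has probability one. Choose an integer $K$ with
$\bbP(\calN(\bbN)+4\ge K)\le1/2$. Define stopping times by $l_0=0$ and
\[
l_{i+1}=\inf\{n>l_i:\calN((l_i,n])\ge K\}.
\]
By independence, $\bbP(l_{i+1}<\infty\mid l_i<\infty)\le1/2$. So the number $i^*$ of
indices $i\ge1$ with $l_i<\infty$ has finite mean. Each completed block has
$\calN((l_i,l_{i+1}])\le K+2$, and hence $\calN([1,n])\le(i^*+1)(K+4)$ for all $n$.
As $J_{[1,n]}\to J$ in the strong resolvent sense and $I$ is open, the same bound
holds for $\calN(\bbN)$. This contradicts $\bbE\,\calN(\bbN)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\eta_1=0$, then $J$ is a compact perturbation of the free matrix. Its essential
spectrum is then $\overline\Sigma$, and its spectrum outside $\Sigma$ is countable.
For $\eta_1>0$, the claim on the essential spectrum follows from
Proposition~\ref{spectrum} if $\gamma\le1/2$, and from (1) if $\gamma>1/2$.

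(1) By Lemma~\ref{expansion} and \eqref{markov}, $\sup_n\bbE R_n^p\le C$ on $I$ for
each $p$. By Fatou's lemma, almost surely
$\int_I(|\Phi_n|^{-4}+|\Phi_n|^2)\,dE$ is bounded along a subsequence. Along a
further subsequence, $\pi^{-1}|\Phi_n|^{-2}$ converges weakly in $L^2(I)$. By
Lemma~\ref{carmona}, the limit is a density for $\mu$ on $I$. (Compare the criterion
of Last and Simon \cite{LS}.) For a Borel set $S\subset I$,
\[
|S|^2\le\int_S|\Phi_n|^{-2}dE\int_I|\Phi_n|^2dE .
\]
In the limit this gives $|S|^2\le C_\omega\,\mu(S)$.

(2) The asymptotics of $\psi^E$ follow from Proposition~\ref{decay} and
\eqref{compare}. They show that $\mu$-a.e.\ $E$ with $\Lambda(E)>1-\eta_1$ is an
eigenvalue, which proves (a). By Proposition~\ref{noatoms}, $\mu$ has no atoms where
$\Lambda(E)\le1-\eta_1$. For $\mu$-a.e.\ such $E$, Propositions~\ref{decay} and
\ref{second} give
\[
\sum_{j\le n}\psi^E(j)^2=n^{1-\eta_1-\Lambda(E)+o(1)},\qquad
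\sum_{j\le n}\varphi^E(j)^2\le n^{1-\eta_1+\Lambda(E)+o(1)}.
\]
Theorem~\ref{dimension} now yields the local dimension. As it is less than one,
$\mu$ is singular on this set.

(3) Here $\Gamma_n\sim n^{1-2\gamma}/(1-2\gamma)$. By Proposition~\ref{decay} and
\eqref{compare}, the stated asymptotics hold for $\mu$-a.e.\ $E\in\Sigma$. So $\mu$
is pure point. Every eigenvalue has positive $\mu$-measure, so the asymptotics hold
at each one in $\Sigma$.
\end{proof}

\section{Proofs of Theorems \ref{dynloc} and \ref{sharp}}

Both proofs use $p=-1$. For this value, $f\mapsto f\circ G$ is unitary on
$L^2(\bbT)$ for every $G\in SL_2(\bbR)$. This representation was applied to
Anderson--Bernoulli models in \cite{SVW}.

\begin{proof}[Proof of Theorem \ref{dynloc}]
We keep the reductions of Section~2, with $I$ open and allowed to contain $0$, and
use \eqref{TS} with $p=-1$. Each $D_\alpha$ is now skew-symmetric. So for real $f$,
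\[
(f,\calA_mf)\le-c\big(\|D_{\alpha_{2m-1}}f\|^2+\|D_{\alpha_{2m}}f\|^2\big).
\]
We claim that the right side is at most $-c'\|f\|^2$. Otherwise there are unit
vectors $f$, and pairs $\alpha,\alpha_*$ of the form $\alpha_{2m-1},\alpha_{2m}$,
along which $D_\alpha f$ and $D_{\alpha_*}f$ tend to zero. Since
$\alpha^2+\alpha_*^2\ge c$, these $f$ are bounded in $H^1$. Passing to a limit, we
get a nonzero $f\in H^1$ with $D_\alpha f=0$, where
$\alpha=\cos^2(\theta+\phi)$ for some $\phi$. But then $\alpha f^2$ is constant, and
it vanishes where $\alpha$ does. This contradiction proves the claim.

Thus $\|S_m\|_{L^2\to L^2}\le\exp(-c'm^{-2\gamma})$. By \eqref{energy}, we can fix
$K$ so large that $S_{m+1}\cdots S_{m'}1\le1/4$ whenever
$\sum_{m<i\le m'}i^{-2\gamma}\in[K,K+1]$. For such $m,m'$, write
\[
(T_{m+1}\cdots T_{m'}-S_{m+1}\cdots S_{m'})1
=\sum_{m<i\le m'}T_{m+1}\cdots T_{i-1}\,\calE_i\,S_{i+1}\cdots S_{m'}1 .
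\]
The products of the $T$'s are bounded on $L^\infty$, since $T_i$ preserves
positivity and $T_i1\le1+Ci^{-2\gamma}$. By \eqref{energy} and \eqref{error}, the
sum is $O(m^{-\delta})$. So $T_{m+1}\cdots T_{m'}1\le1/2$ for large $m$. Iterating,
we get $\bbE R_n^{-1}\le Ce^{-cn^{1-2\gamma}}$, and by \eqref{tilt},
\[
\bbE\int_IR_n\,d\mu\le C\int_I\bbE R_n^{-1}\,dE\le Ce^{-cn^{1-2\gamma}} .
\]
The matrix element in the theorem is at most
$\int_I|\psi^E(n)\psi^E(j)|\,d\mu\le C_{\omega,j}\int_IR_n\,d\mu$. Markov's
inequality and Borel--Cantelli finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Truncate $y_n$ as before, but not $x_n$. Let
\[
w_n=-s_n\big(\delta_{n+1},(J_{(n,\infty)}-E-i0)^{-1}\delta_{n+1}\big).
\]
Fix an $E$ for which, almost surely, all these limits exist and are finite and
nonzero. By Fubini's theorem, almost every $E$ is of this kind. It suffices to show
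that $w_{n_0}$ is almost surely real, since finite rank perturbations preserve the
absolutely continuous spectrum.

Let $F_n(v)=|\im w_n|\,|v_1-w_nv_2|^{-2}$, and set $F_n=0$ if $w_n$ is real. Then
$\int_\bbT F_n\le\pi$. The recursion $w_{n-1}=(t_n-g_n^2w_n)^{-1}$ gives
$F_{n-1}=F_n\circ A_n$, and $F_n$ is independent of $A_n$. Thus
$f_n=\bbE\sqrt{F_n}$ is homogeneous of degree $-1$, and
$f_{n-1}=\bbE[f_n\circ A_n]$. By unitarity,
\[
\Delta_n:=\bbE\|f_n\circ A_n-f_{n-1}\|^2=\|f_n\|^2-\|f_{n-1}\|^2 .
\]
So $\|f_n\|$ is nondecreasing, and $\sum\Delta_n\le\pi$. Suppose that
$f_{n_0}\ne0$. Let $\varpi_n$ be the probability measure on $\bbT$ proportional to
$f_n^2\,d\theta$.

Fix a large $K$ and a small $\eps>0$. The sequence $q_n=\bbP(|x_n|>K)$ is
nonincreasing and, by hypothesis, not summable. Hence there are arbitrarily large
$n$ with $\Delta_n+\Delta_{n+1}\le\eps^2q_{n+1}/4$. Let $j\in\{n,n+1\}$, and call a
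value $(x,y)$ of $(x_j,y_j)$ good if
$\|f_j\circ A_j(x,y)-f_{j-1}\|\le\eps$. The other values have probability at most
$q_j/4$. Take two independent copies of $x_j$. Since $\bbP(|x_j|\le1)>1/2$ for large
$j$, there are good values $(x,y)$ and $(x',y)$ with $|x|\le1$ and $|x'|>K$. Then
\[
\|f_{j-1}\circ U-f_{j-1}\|\le2\eps,\qquad U=A_j(x',y)^{-1}A_j(x,y)=e^{t\sfN},\quad
|t|\ge K-1 .
\]
Let $S$ be the set of directions with $|v_2|<\frac12(K-1)|v_1|$. The sets
$S,US,U^2S$ are disjoint, so $\varpi_{j-1}(S)\le1/3+O(\eps)$ for $j=n$ and $j=n+1$.

On the other hand, let $A=A_n(x,y)$ for a good value with $|x|\le1$. This matrix is
bounded independently of $K$ and $n$, and it maps the vertical direction to the
horizontal one. So $AS^c\subset S$ if $K$ is large, and
\[
\varpi_n(S)\ge\varpi_n(AS^c)\ge\varpi_{n-1}(S^c)-O(\eps)\ge2/3-O(\eps).
\]
For small $\eps$ this is a contradiction. Hence $f_{n_0}=0$, and $w_{n_0}$ is almost
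surely real.
\end{proof}

\appendix
\section{A Local Dimension Estimate for Jacobi Matrices with Unbounded Parameters}

The following is a variant of the power-law subordinacy theory of Jitomirskaya and
Last \cite{JL}, and the first half of the proof is their variation of parameters
argument. We write $\|\psi\|_n^2=\sum_{j\le n}|\psi(j)|^2$.

\begin{theorem}\label{dimension}
Let $J$ be a Jacobi matrix with $0<a(n)\le Cn^\eta$, where $0\le\eta<1$. Let
$E\in\bbR$, and let $\varphi^E$ satisfy \eqref{wronskian}. Suppose that, for some
$d\in[0,1]$,
\[
\|\psi^E\|_n^2=n^{d(1-\eta)+o(1)},\qquad
\|\psi^E\|_n\|\varphi^E\|_n\le n^{1-\eta+o(1)}.
\]
Then $\mu([E-\eps,E+\eps])=\eps^{d+o(1)}$ as $\eps\downarrow0$.
\end{theorem}

\begin{proof}
Variation of parameters gives
\[
\psi^x(j)-\psi^E(j)=(x-E)\sum_{l<j}
\big(\psi^E(j)\varphi^E(l)-\varphi^E(j)\psi^E(l)\big)\psi^x(l).
\]
If $|x-E|\le(8\|\psi^E\|_n\|\varphi^E\|_n)^{-1}$, it follows that
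$\|\psi^x-\psi^E\|_n\le\frac14\|\psi^x\|_n$, and so
$\|\psi^x-\psi^E\|_n\le\frac13\|\psi^E\|_n$. For such $x$, the polynomial
$\Pi(x)=\sum_{j\le n}\psi^E(j)\psi^x(j)$ is at least $\frac23\|\psi^E\|_n^2$. By
orthonormality, $\int\Pi^2d\mu=\|\psi^E\|_n^2$. So the set of these $x$ has measure
at most $\frac94\|\psi^E\|_n^{-2}$. This proves
\begin{equation}\label{upper}
\mu([E-\eps,E+\eps])\le\eps^{d-o(1)}.
\end{equation}

For the reverse inequality, let $\eps=n^{\eta-1}$ and $z=E+i\eps$. Put
$\phi=\chi\psi^E$, where $\chi$ equals $1$ on $[1,n]$, vanishes on $[2n,\infty)$, and
is linear in between. The commutator of $J$ and $\chi$ has entries $O(\eps)$, so
$\|(J-z)\phi\|\le C\eps\|\psi^E\|_{2n}$. Since
$1=\phi(1)=\big((J-\bar z)^{-1}\delta_1,(J-z)\phi\big)$,
\[
\int\frac{\eps^2\,d\mu(x)}{(x-E)^2+\eps^2}\ge c\,\|\psi^E\|_{2n}^{-2}=\eps^{d+o(1)}.
\]
Fix $\kappa\in(0,1)$. By \eqref{upper} and a dyadic decomposition, the region
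$|x-E|>\eps^{1-\kappa}$ contributes at most $\eps^{d+\kappa(2-d)-o(1)}$ to the
integral. Therefore
$\mu([E-\eps^{1-\kappa},E+\eps^{1-\kappa}])\ge\eps^{d+o(1)}$. Consecutive values of
$\eps$ have ratio tending to one, and $\kappa$ is arbitrary, so the theorem follows.
\end{proof}

\end{document}
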